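# The modified Fibonacci lattice is a lattice: a short proof of the Kritzinger–Wiart theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kritzinger and Wiart lowered the dispersion of the Fibonacci lattice by replacing its equal coordinate gaps with gaps of two different lengths. We show that the resulting set, with the origin removed, is exactly the part of a rescaled and shifted golden lattice that lies in the open unit square. A short rescaling argument then proves their theorem in full, including the strict inequality for exterior boxes. The proof is self-contained and uses neither the three-distance theorem nor continued fractions.

## 1. Introduction

### The theorem

Let $\varphi=(1+\sqrt5)/2$ and $\psi=1-\varphi=-1/\varphi$ be the roots of $t^2=t+1$. Let $F_1=F_2=1,\ F_3=2,\dots$ be the Fibonacci numbers. Fix $m\ge5$ and put
$$N=F_m,\qquad q=F_{m-2},\qquad \varepsilon=\varphi^{-m}.$$
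Let $\pi(k)\in\{0,\dots,N-1\}$ be the remainder of $qk$ modulo $N$, and define
$$
s(i)=\begin{cases}\varphi&\text{if }\pi(i)<\pi(i+1),\\ 1&\text{otherwise,}\end{cases}
\qquad x_k=\sum_{i=0}^{k-1}s(i),\qquad L=x_N .
$$
The *modified Fibonacci lattice* of [KW] is
$$P=\widetilde{\mathcal F}_m=\{p_0,\dots,p_{N-1}\},\qquad p_k=\Bigl(\frac{x_k}{L},\frac{x_{\pi(k)}}{L}\Bigr).$$

A *box* is a bounded open axis-parallel rectangle. For $S\subseteq\mathbb R^2$, a box is *$S$-empty* if it contains no point of $S$. A *pin* of a box is a point of $S$ that lies on one of its sides and is not one of its corners. A box is *$S$-pinned* if it is $S$-empty and each of its four sides carries a pin.

The *maximal interior boxes* of [KW] are the $P$-pinned boxes. A *maximal exterior box* is a $P$-empty box in $[0,1]^2$ that has one or more sides on the boundary of the square and a pin on each remaining side. The *dispersion* $\operatorname{disp}(P)$ is the supremum of the areas of the $P$-empty boxes in $[0,1]^2$. Half-open boxes, as used in [KW], give the same supremum.

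**Theorem 1** (Kritzinger–Wiart). *Let $m\ge5$. Every maximal interior box amidst $\widetilde{\mathcal F}_m$ has area $\varphi^{3-m}$, and every maximal exterior box has area less than $\varphi^{3-m}$. Moreover $\operatorname{disp}(\widetilde{\mathcal F}_m)=\varphi^{3-m}$, and*
$$\lim_{m\to\infty}|\widetilde{\mathcal F}_m|\operatorname{disp}(\widetilde{\mathcal F}_m)=\frac{\varphi^3}{\sqrt5}=1+\frac2{\sqrt5}.$$

### Earlier work

Theorem 1 gives the upper bound $1.8944\ldots$ for the asymptotic constant of the minimal dispersion in the square. Bukh and Chao [BC] proved the lower bound $1.50476$. I know of no improvement of either bound.

The only earlier proof of Theorem 1 that I know is the original one. It takes the classification of the maximal periodic boxes from the three-distance analysis of Breneis and Hinrichs [BH]. It then evaluates the sums of $F_k$ consecutive gaps $s(i)$, shows that exceptional sums occur only for boxes that wrap around the torus, and estimates the pieces of those boxes case by case.

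Shorter proofs are known for the asymptotic upper bound alone. Up to scaling of the axes, they use the *golden lattice*
$$\Lambda=\{(i+j\varphi,\ i+j\psi):i,j\in\mathbb Z\}.$$
Lachmann found that all its maximal empty boxes have the same area (see [KW, Section 5]). Dumitrescu and Tkadlec [DT] and Lachmann and Wiart [LW] gave proofs by continued fractions. The sharp upper bound on the area also appears in [HK, Lemma IV.2].

These results do not by themselves give Theorem 1. In [KW], [DT] and [LW], the golden lattice is presented as a second construction that happens to have the same limiting constant.

### What is new

The theorem is not new, but the proof is. It has two parts.

1. **The two constructions coincide for every $m$** (Proposition 3). This follows from a telescoping sum, and I have not found it in the literature. It removes the need for periodic boxes, the three-distance analysis, the evaluation of gap sums and all area estimates for exterior boxes.
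2. **Lachmann's result has a proof without continued fractions or Fibonacci numbers** (Lemma 2). After a normalisation there is only one box to consider.

The tools in the second part are standard. Normalising by a unit is classical in the geometry of numbers. The walk in a strip comes from the cut-and-project description of the Fibonacci chain (see [BGM]). The box $B_0$ below is the starting box of [LW, Section 2].

## 2. Empty boxes in the golden lattice

**Lemma 2.** *Every $\Lambda$-empty box has area at most $\varphi^3$, with equality if and only if it is $\Lambda$-pinned.*

*Proof.* The map $(x,y)\mapsto(\varphi x,\psi y)$ sends boxes to boxes of the same area. It maps $\Lambda$ onto itself, since it acts as $(i,j)\mapsto(j,i+j)$. Applying an integer power of this map, we may assume that the given empty box $B=I\times J$ satisfies
$$\varphi<|I|\le\varphi^2 .$$

*Upper bound.* The vectors $(1,1)$ and $(\psi,\varphi)$ belong to $\Lambda$. Let $x\in I$. Since $|I|>\varphi=1+|\psi|$, at least one of $x+1$ and $x+\psi$ lies in $I$, and so does at least one of $x-1$ and $x-\psi$.

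Start at a lattice point $(n,n)$ with $n\in I\cap\mathbb Z$. By adding or subtracting the two vectors, we can walk upwards and downwards forever through lattice points of the strip $I\times\mathbb R$. Each step changes the height by $1$ or $\varphi$. The walk misses $B$, so $|J|\le\varphi$ and $B$ has area at most $\varphi^3$.

If some side of $B$ carries no pin, then this side can be moved slightly outwards while the box stays empty, because $\Lambda$ is discrete. The larger box also has area at most $\varphi^3$, so $B$ has area less than $\varphi^3$.

*Pinned boxes.* We first check that $B_0=(-\varphi,1)\times(0,\varphi)$ is empty. Suppose that $0<i+j\psi<\varphi$.

- If $j\ge0$, then $i\ge1$, so $i+j\varphi\ge1$.
- If $j\le-1$, then $i<\varphi+\psi=1$, so $i+j\varphi\le-\varphi$.

Now let $B$ be pinned, and translate it so that a bottom pin is the origin. Then $0\in I$ and $J=(0,h)$ with $h\le\varphi$. The left and right pins have heights in $(0,\varphi)$ and lie outside $B_0$, so $I\supseteq(-\varphi,1)$. Since $|I|\le\varphi^2=\varphi+1$, we get $I=(-\varphi,1)$. The top pin also lies outside $B_0$, so $h=\varphi$. Thus $B=B_0$, which has area $\varphi^3$. ∎

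## 3. The modified Fibonacci lattice is a piece of the golden lattice

Put $\delta=0$ if $m$ is even and $\delta=\varepsilon$ if $m$ is odd. Define
$$M=\{(\varepsilon x,\ y+\delta):(x,y)\in\Lambda\}.$$

**Proposition 3.** *We have $L=\varphi^{m-1}$ and $M\cap[0,1]^2=\{p_1,\dots,p_{N-1}\}\cup E$, where*
$$
E=\begin{cases}\{(0,0),\ (1,\varepsilon),\ (\varepsilon,1)\}&\text{if $m$ is even},\\ \{(1,0),\ (0,\varepsilon)\}&\text{if $m$ is odd}.\end{cases}
$$

*Proof.* For $t\in\{\varphi,\psi\}$, induction gives $t^m=F_mt+F_{m-1}$, that is,
$$t^m=Nt+N-q=Nt^2-q. \tag{1}$$
Multiplying the two instances of (1) gives $(-1)^m=N^2-3Nq+q^2$. So $q^2\equiv(-1)^m\pmod N$. Hence $\pi$ permutes $\{1,\dots,N-1\}$, and on this set $\pi(\pi(k))=k^*$, where for any integer $k$ we write
$$k^*=k\quad(m\text{ even}),\qquad k^*=N-k\quad(m\text{ odd}).$$

*Step 1: the gaps telescope.* The difference $\pi(i+1)-\pi(i)$ equals $q$ when $s(i)=\varphi$, and $q-N$ when $s(i)=1$. In both cases (1) says that
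$$\varphi N\,s(i)=\varphi^m+\pi(i+1)-\pi(i).$$
Summing gives $\varphi Nx_k=\varphi^mk+\pi(k)$. Taking $k=N$ gives $L=\varphi^{m-1}$, and therefore
$$\frac{x_k}{L}=\frac{k+\varepsilon\pi(k)}{N}.$$
Applying this to both coordinates of $p_k$, we obtain, for $1\le k<N$,
$$p_k=T(k,\pi(k)),\qquad\text{where}\quad T(k,l)=\frac1N\bigl(k+\varepsilon l,\ \ l+\varepsilon k^*\bigr). \tag{2}$$

*Step 2: identifying the lattice.* Let $\Gamma=\{(k,\,qk+Nj):k,j\in\mathbb Z\}$. By (1) and the identity $\varepsilon k^*=\psi^mk+N\delta$,
$$T(k,\,qk+Nj)=\bigl(\varepsilon(j+k\varphi^2),\ \ j+k\psi^2+\delta\bigr).$$
Since $j+kt^2=(j+k)+kt$ for $t\in\{\varphi,\psi\}$, this shows that $T(\Gamma)=M$.

*Step 3: the points in the square.* Suppose that $(k,l)\in\Gamma$ and $T(k,l)\in[0,1]^2$. Let the integer $d\ge0$ be the larger of the distances of $k$ and $l$ from the interval $[0,N]$. Then $|l|,|k^*|\le N+d$. Both $k+\varepsilon l$ and $l+\varepsilon k^*$ lie in $[0,N]$, so $d\le\varepsilon(N+d)$. By (1),
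$$d\le\frac{N}{\varphi^m-1}<1,$$
and hence $d=0$.

So $(k,l)$ is either a point $(k,\pi(k))$ with $1\le k<N$ or a corner of $[0,N]^2$. By (2), the points of the first kind give $p_1,\dots,p_{N-1}$. The four corners belong to $\Gamma$ and have the following images under $T$:

| | $(0,0)$ | $(N,0)$ | $(0,N)$ | $(N,N)$ |
|---|---|---|---|---|
| $m$ even | $(0,0)$ | $(1,\varepsilon)$ | $(\varepsilon,1)$ | $(1+\varepsilon,1+\varepsilon)$ |
| $m$ odd | $(0,\varepsilon)$ | $(1,0)$ | $(\varepsilon,1+\varepsilon)$ | $(1+\varepsilon,1)$ |

The images that lie in $[0,1]^2$ form the set $E$. ∎

## 4. Proof of Theorem 1

We have $p_0=(0,0)$. All coordinates of $p_1,\dots,p_{N-1}$ lie strictly between $\varepsilon$ and $1$, because $x_k$ increases strictly with $k$ and $x_1/L\ge1/L>\varepsilon$.

Let $B\subseteq[0,1]^2$ be a box. By Proposition 3, the sets $P$ and $M$ agree in the open square. So $B$ is $P$-empty if and only if it is $M$-empty.

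We claim that $B$ is also $P$-pinned if and only if it is $M$-pinned. A corner of the square is never a pin of $B$. It therefore suffices to show that an $M$-pinned $B$ has no pin at $(0,\varepsilon)$, $(1,\varepsilon)$ or $(\varepsilon,1)$. By Proposition 3, both coordinates of each of its pins are at least $\varepsilon$.

- A pin at $(0,\varepsilon)$ or $(1,\varepsilon)$ would lie on a vertical side. The bottom pin would then have second coordinate less than $\varepsilon$.
- A pin at $(\varepsilon,1)$ would lie on the top side. The left pin would then have first coordinate less than $\varepsilon$.

Both are impossible, which proves the claim.

The map $(x,y)\mapsto(\varepsilon x,y+\delta)$ takes $\Lambda$ to $M$, sends boxes to boxes and multiplies areas by $\varepsilon$. Lemma 2 therefore gives:

> Every $P$-empty box in $[0,1]^2$ has area at most $\varepsilon\varphi^3=\varphi^{3-m}$, with equality if and only if it is $P$-pinned.

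So maximal interior boxes have area exactly $\varphi^{3-m}$. Maximal exterior boxes have smaller area, because a side on the boundary of the square carries no pin from $P$.

To conclude that $\operatorname{disp}(P)=\varphi^{3-m}$, we need one $P$-pinned box. Put $r=N-2q=F_{m-3}$. Since $m\ge5$, we have $N\ge5$ and $0<r<q$. Hence
$$\pi(1)=q,\qquad \pi(2)=2q,\qquad \pi(3)=q-r,\qquad \pi(4)=2q-r.$$
The points $p_1,p_2,p_3,p_4$ are consecutive in $P$ from left to right. Among them $p_2$ is the highest and $p_3$ is the lowest. Their open bounding box is therefore $P$-pinned.

Finally, (1) gives $\varphi^m-\psi^m=\sqrt5\,N$. Thus
$$|P|\operatorname{disp}(P)=N\varphi^{3-m}\longrightarrow\frac{\varphi^3}{\sqrt5}=1+\frac{2}{\sqrt5}\qquad(m\to\infty).\qquad ∎$$
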